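\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dl}{\operatorname{ldeg}}
\newcommand{\dr}{\operatorname{rdeg}}

\title[Schur positivity for affine symplectic algebras]{Alcoved Polytopes and Schur Positivity \\ for Affine Symplectic Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chari, Fourier and Sagaki conjectured that a tensor product $V(\lambda)\otimes V(\mu)$ can only grow when the two highest weights are brought closer together with their sum fixed. We prove the affine form of this conjecture in type $C_n^{(1)}$, in every rank and at all levels, under a weaker hypothesis than the conjectured one. Each multiplicity is the number of members of a family of concentric alcoved polytopes that contain $\lambda$. The proof uses the Cartier operator in large characteristic.

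\vspace{3mm}

(Mathematics subject classification numbers: 17B67, 05E10, 13A35)
\end{abstract}

\maketitle

\section{Introduction}

To two dominant weights $\kappa$ and $\nu$ of the affine Lie algebra $\widehat{\mathfrak{sp}}_{2n}$ we attach a finite family of centrally symmetric polytopes. The main result says that the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\kappa-\lambda)$ is the number of these polytopes containing $\lambda$. Their facets have only a few possible directions, so one can compare two tensor products without computing either of them.

Such comparisons are the subject of a conjecture of Chari, Fourier and Sagaki~\cite{CFS}. Suppose that $\lambda,\mu,\lambda',\mu'$ are dominant, that $\lambda+\mu=\lambda'+\mu'$, and that
\begin{equation}\label{eq:cfs}
\min\{\lambda(\alpha^\vee),\mu(\alpha^\vee)\}\le\min\{\lambda'(\alpha^\vee),\mu'(\alpha^\vee)\}
\end{equation}
for every positive real coroot $\alpha^\vee$. The prediction is that $V(\lambda)\otimes V(\mu)$ embeds in $V(\lambda')\otimes V(\mu')$. In finite type $A$ this goes back to Lam, Postnikov and Pylyavskyy. There, Dobrovolska and Pylyavskyy~\cite{DP} proved the containment of supports, and Speyer~\cite{S} proved the full statement. For the affine problem see Biswal and Gaussent \cite[Question~1]{BG} and Biswal and Jeralds \cite[Conjecture~3]{BJ}. Fei~\cite{F} has recently solved it in type $A_n^{(1)}$, which is, as far as we know, the only affine family treated so far.

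We solve it in type $C_n^{(1)}$. Finitely many inequalities suffice in place of \eqref{eq:cfs}, and we obtain embeddings which the conjecture does not predict, even for $\widehat{\mathfrak{sl}}_2$. For two twisted families we have a partial result. The other affine types remain open.

Our proof takes three things from~\cite{F}: the model of multiplicity spaces by functions on periodic matrices, the use of a monomial order in which inversion preserves leading terms, and a set of consecutive minors. The idea of combining discrete convexity with the symmetry between the factors is Speyer's. Fei obtains convexity by constructing a Laurent phenomenon algebra and finding the facets of its cone of leading terms. We obtain it by extracting $p$-th roots in characteristic $p$, and never need to know this cone.

The result is stated in section~\ref{sec:statement} and illustrated in section~\ref{sec:examples}. Section~\ref{sec:functions} contains background, and the polytopes are defined in section~\ref{sec:polytopes}. The minors appear in section~\ref{sec:minors}. Section~\ref{sec:roots} has the main step (Theorem~\ref{thm:step}), and the proof is finished in sections~\ref{sec:proof1} and~\ref{sec:proof2}. The last section concerns other types.

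\section{Statement of Results}\label{sec:statement}

Let $\g$ be the complex affine Kac--Moody algebra of type $C_n^{(1)}$, $n\ge1$, where $C_1^{(1)}$ means $A_1^{(1)}$. Its Dynkin diagram is a path with nodes $0,\dots,n$. We write $\alpha_i$ for the simple roots, $\Lambda_i$ for the fundamental weights, and $\rho=\sum\Lambda_i$. Dominant weights are always integral. For dominant $\lambda,\mu$, the product $V(\lambda)\otimes V(\mu)$ of irreducible highest weight modules is a direct sum of modules $V(\nu)$, with finite multiplicities $c^\nu_{\lambda,\mu}$.

The \emph{labels} of a weight $\lambda$ are the numbers $\lambda_i=\lambda(\alpha_i^\vee)$. When we say that $\lambda$ lies in a subset of $\R^{n+1}$, we mean that its vector of labels does. For $0\le a\le b\le n$ put
\[
\lambda[a,b]=\lambda_a+\lambda_{a+1}+\dots+\lambda_b .
\]
A polytope defined by integral upper and lower bounds on these sums is \emph{alcoved}~\cite{LP}. If it is also symmetric about $\kappa/2$, it has the form
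\begin{equation}\label{eq:polytope}
\bigl\{\lambda\in\R^{n+1}:\ |(2\lambda-\kappa)[a,b]|\le r(a,b)\ \text{ for all } a\le b\bigr\}.
\end{equation}
Given dominant weights $\kappa$ and $\nu$, we will define a finite family $(\Pi_m)_{m\in M(\kappa,\nu)}$ of polytopes of this form (Definition~\ref{def:polytopes}).

\begin{theorem}\label{thm:main}
Let $\lambda,\mu,\lambda',\mu'$ be dominant weights of $\g$ with $\lambda+\mu=\lambda'+\mu'=\kappa$.
\begin{enumerate}
\item For every dominant $\nu$, the multiplicity $c^\nu_{\lambda,\mu}$ is the number of $m\in M(\kappa,\nu)$ such that $\lambda\in\Pi_m$.
\item Suppose that
\begin{equation}\label{eq:intervals}
|(\lambda'-\mu')[a,b]|\le|(\lambda-\mu)[a,b]|\qquad(0\le a\le b\le n).
\end{equation}
Then $V(\lambda)\otimes V(\mu)$ is isomorphic to a direct summand of $V(\lambda')\otimes V(\mu')$. Condition \eqref{eq:intervals} holds whenever \eqref{eq:cfs} holds for all positive real coroots.
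\end{enumerate}
\end{theorem}

The levels of the two factors are allowed to change. For instance, $V(k\eta)\otimes V(l\eta)$ embeds in $V((k-1)\eta)\otimes V((l+1)\eta)$ for every dominant $\eta$ and all integers $k>l\ge0$.

\section{Examples}\label{sec:examples}

\subsection{Two polytopes}
Let $\nu=\kappa-\alpha_{n-1}-\alpha_n$, where $\kappa_{n-1},\kappa_n\ge1$. The family has two members, both inside the box $0\le\lambda_i\le\kappa_i$. The first is cut out of the box by
\[
1\le\lambda_{n-1}+\lambda_n\le\kappa_{n-1}+\kappa_n-1,
\]
and the second by $1\le\lambda_i\le\kappa_i-1$ for $i=n-1,n$. (The second is omitted if it is empty.) The multiplicity is $2$ on the second polytope, $1$ on the rest of the first, and $0$ elsewhere.

\subsection{An embedding beyond the conjecture}
The pairs
\[
(\lambda,\mu)=(2\Lambda_{n-1},\Lambda_n),\qquad(\lambda',\mu')=(\Lambda_{n-1}+\Lambda_n,\Lambda_{n-1})
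\]
satisfy \eqref{eq:intervals}. They violate \eqref{eq:cfs} at the real coroot $\alpha_{n-1}^\vee+2\alpha_n^\vee$. For $n=2$, the top degree parts of the two products are the $\mathfrak{sp}_4$-modules
\[
10\otimes5=35\oplus10\oplus5,\qquad16\otimes4=35\oplus14\oplus10\oplus5 .
\]
For $n=1$, the multiplicities are coefficients of Virasoro characters of central charge $7/10$~\cite{GKO}. With $\delta=\alpha_0+\alpha_1$ and $d=0,\dots,5$, they are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\nu$ & $c^\nu_{\lambda,\mu}$ & $c^\nu_{\lambda',\mu'}$\\
\hline
$\kappa-d\delta$ & $1,1,1,2,3,4$ & $1,1,2,3,4,6$\\
$\kappa-\alpha_0-d\delta$ & $0,1,1,2,2,3$ & $1,1,1,2,3,4$\\
\hline
\end{tabular}
\end{center}

\section{Multiplicity Spaces as Spaces of Functions}\label{sec:functions}

Fix $\kappa$ and $\nu$, and put $\beta=\kappa-\nu$. We may assume that $\beta$ is a nonnegative integral combination of simple roots; otherwise all the multiplicities vanish and we take $M(\kappa,\nu)$ to be empty. Fix an even integer $H=2d\ge2$ which is at least the height of $\beta$.

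\subsection{Periodic matrices}
Consider upper triangular matrices $Y=(Y_{ab})_{a,b\in\Z}$ with finitely many nonzero diagonals and with $Y_{a+2n,b+2n}=Y_{ab}$. The \emph{height} of the position $(a,b)$ is $b-a$. The formula
\[
Y^\sharp_{ab}=(-1)^{b-a}\,Y_{1-b,1-a}
\]
defines an anti-involution of this algebra. Let $\n$ be the Lie algebra of strictly upper triangular $Y$ with $Y^\sharp=-Y$.

Periodic matrices are $2n\times2n$ matrices of Laurent polynomials, and $\sharp$ is the adjoint for a symplectic form on the basis vectors numbered $1-n,\dots,n$. Thus $\n$ is the positive nilpotent part of $\g$ in its loop realization \cite[Chapter~7]{Ka}. Let $c(a)\in\{0,\dots,n\}$ be the distance from $a$ to $2n\Z$. The Chevalley generator $e_i$ has a $1$ in each position $(a,a+1)$ with $c(a)=i$, and zeros elsewhere. Since $c(a)\ne c(a+1)$, we have $e_i^2=0$.

Label a position by its height $k$ and by $s=a+b-1$. Periodicity changes $s$ by $4n$, and $\sharp$ changes $s$ to $-s$. The positions with $s\in2n\Z$ have odd height, so the equation $Y^\sharp=-Y$ does not force their entries to vanish. Hence the entries
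\[
y_{s,k},\qquad0\le s\le2n,\quad k\ge1,\quad s+k\text{ odd},
\]
are coordinates on $\n$, and every entry above the diagonal equals one of them up to sign. We give the entry at $(a,b)$ the \emph{weight} $\alpha_{c(a)}+\dots+\alpha_{c(b-1)}$.

From now on we work modulo the positions of height greater than $H$. Then $\exp$ and $\log$ are defined over $R=\Z[1/H!]$. They identify the truncated Lie algebra with the group $N$ of unitriangular $g$ satisfying $g^\sharp g=1$. Writing $g=\exp Y$, we regard functions on $N$ as polynomials in the $y_{s,k}$ with $k\le H$.

\subsection{Left and right degrees}
Let $K$ be $\Q$, or $\F_p$ with $p>H$. For a nonzero $f\in K[N]$ put
\[
\dl_if=\deg_tf(\exp(te_i)\,g),\qquad\dr_if=\deg_tf(g\,\exp(te_i)),
\]
where the right sides are viewed as polynomials in $t$ and the coordinates of $g$. These degrees add under multiplication. For $\lambda,\mu\in\Z^{n+1}$, let $E^K(\lambda,\mu)$ consist of $0$ and those $f$ with $\dl_if\le\lambda_i$ and $\dr_if\le\mu_i$ for all $i$. Let $E^K_\beta(\lambda,\mu)$ be its part of weight $\beta$, which is finite dimensional. We omit $K$ when it is $\Q$.

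The next statement is standard; compare \cite[Proposition~1.1]{F}.

\begin{proposition}\label{prop:mult}
If $\lambda,\mu$ are dominant and $\lambda+\mu=\kappa$, then $c^\nu_{\lambda,\mu}=\dim E_\beta(\lambda,\mu)$.
\end{proposition}

\begin{proof}
By complete reducibility, $c^\nu_{\lambda,\mu}$ is the dimension of the weight $\nu$ part of the $\n_-$-coinvariants of $V(\lambda)\otimes V(\mu)$. Identify $\n_-$ with $\n$, and let $U$ be its enveloping algebra, with antipode $S$. Then $V(\lambda)=U/\sum Ue_i^{\lambda_i+1}$ \cite[Chapter~10]{Ka}. The map $u\otimes v\mapsto S(u)v$ identifies the coinvariants with
\[
U\Big/\Bigl(\sum_ie_i^{\lambda_i+1}U+\sum_iUe_i^{\mu_i+1}\Bigr),
\]
which is defined over $\Q$. Pair a function $f$ with a product $Y_1\cdots Y_r\in U$ by taking the coefficient of $t_1\cdots t_r$ in $f(\exp t_1Y_1\cdots\exp t_rY_r)$. By the Poincar\'e--Birkhoff--Witt theorem, the pairing is perfect in each weight of height at most $H$. So a function of weight $\beta$ annihilates $e_i^kU$ exactly when its $k$-th derivative under left translation by $e_i$ is zero, that is, when $\dl_if<k$. The same holds on the right.
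\end{proof}

\section{Leading Monomials and the Polytopes}\label{sec:polytopes}

Give the variable $y_{s,k}$ the \emph{cost} $k^2$, and give a monomial the sum of the costs of its factors. Order monomials by cost, breaking ties by any fixed lexicographic order. This is a monomial order. Write $\lm(f)$ for the largest monomial occurring in $f\ne0$, without its coefficient. Then $\lm(ff')=\lm(f)\lm(f')$, and the dimension of a finite dimensional space of polynomials is the number of its leading monomials.

Let $(\tau f)(g)=f(g^{-1})$. Inversion interchanges left and right degrees. In our coordinates it is $Y\mapsto-Y$, which only changes the signs of coefficients. Therefore
\begin{equation}\label{eq:tau}
\tau E^K(\lambda,\mu)=E^K(\mu,\lambda),\qquad\lm(\tau f)=\lm(f).
\end{equation}

\begin{definition}\label{def:polytopes}
For a monomial $m$ of weight $\beta$, let $X_m$ be the set of $\lambda\in\Z^{n+1}$ such that $m=\lm(f)$ for some nonzero $f\in E_\beta(\lambda,\kappa-\lambda)$. Let $M(\kappa,\nu)$ be the set of $m$ for which $X_m$ is nonempty. For such $m$, let $\Pi_m$ be the polytope \eqref{eq:polytope} with
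\[
r(a,b)=\max_{\lambda\in X_m}\,(2\lambda-\kappa)[a,b].
\]
\end{definition}

Degrees are nonnegative, so $X_m$ lies in the box $0\le\lambda_i\le\kappa_i$. By \eqref{eq:tau} it is stable under $\lambda\mapsto\kappa-\lambda$. Hence $\Pi_m$ is the smallest alcoved polytope containing $X_m$. Proposition~\ref{prop:mult} gives
\begin{equation}\label{eq:count}
c^\nu_{\lambda,\kappa-\lambda}=\#\{m:\ \lambda\in X_m\}.
\end{equation}
What has to be proved is that $X_m$ contains every lattice point of $\Pi_m$.

\section{A Product of Minors}\label{sec:minors}

For $0\le s\le2n$, put $L=\lfloor s/2\rfloor$ and $J=\lceil s/2\rceil$, and define
\[
\Delta_s(g)=\det\,(g_{ab})_{\,L-d<a\le L,\ \ J<b\le J+d}\ \in R[N].
\]
All the positions used have heights between $1$ and $H=2d$. These are restrictions to $N$ of consecutive minors used in \cite[\S2.1]{F}. Thomsen~\cite{T} used a similar product of minors to split a product of two finite dimensional symplectic flag varieties.

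\begin{proposition}\label{prop:minors}
Over each of the fields $K$, the function $\Delta_s$ lies in $E^K(\Lambda_L,\Lambda_J)$, and $\lm(\Delta_s)$ is the product of all the variables $y_{s,k}$ with the given $s$.
\end{proposition}

\begin{proof}
Left multiplication by $\exp(te_i)=1+te_i$ adds $t$ times row $a+1$ to row $a$ whenever $c(a)=i$. Row $a+1$ is then unchanged. If $a<L$, both rows belong to the minor, and the operation does not alter the determinant. Only row $L$ remains. It changes only for $i=c(L)=L$, and then linearly in $t$. Likewise, right multiplication adds $t$ times column $b$ to column $b+1$ whenever $c(b)=i$, and only $b=J$ matters. This proves the first claim.

The entry $g_{ab}$ is $Y_{ab}$ plus a combination of products of two or more variables whose heights add up to $b-a$. Each such product costs less than $(b-a)^2$. So the term of the determinant given by a bijection $\pi$ from rows to columns has a single monomial of greatest cost. Its coefficient is $\pm1$ and its cost is $\sum_a(\pi(a)-a)^2$. If $a<a'$ and $b<b'$, then
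\[
(b'-a)^2+(b-a')^2-(b-a)^2-(b'-a')^2=2(a'-a)(b'-b)>0 .
\]
Hence the cost is greatest for the decreasing bijection, and for no other. This bijection selects the positions $(L+1-j,J+j)$ for $1\le j\le d$. They have the label $s$, and their heights $J-L+2j-1$ are all the $k\le H$ with $s+k$ odd.
\end{proof}

The minors with odd $s$ have different left and right degrees. Replacing one of them by its image under $\tau$ moves degree from one side to the other and keeps the leading monomial. To record this, index $\Z^{n+2}$ by $0,\dots,n+1$, and define
\[
\partial:\Z^{n+2}\to\Z^{n+1},\qquad(\partial u)_i=u_{i+1}-u_i .
\]
Let $\mathbf y$ be the product of all the coordinates of $N$.

\begin{proposition}\label{prop:sigma}
Let $p>H$ be prime, and let $u\in\{0,\dots,p-1\}^{n+2}$. There is a function $\sigma_u\in\F_p[N]$ with $\lm(\sigma_u)=\mathbf y^{p-1}$ such that, for every $i$,
\[
\dl_i\sigma_u\le2(p-1)+(\partial u)_i,\qquad\dr_i\sigma_u\le2(p-1)-(\partial u)_i .
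\]
\end{proposition}

\begin{proof}
Take
\[
\sigma_u=\prod_{i=0}^n\Delta_{2i}^{\,p-1}\ \prod_{j=1}^n\Delta_{2j-1}^{\,u_j}\,(\tau\Delta_{2j-1})^{p-1-u_j}.
\]
Its leading monomial is $\mathbf y^{p-1}$ by Proposition~\ref{prop:minors} and \eqref{eq:tau}. The factors which can contribute to $\dl_i$ are $\Delta_{2i}$, $\Delta_{2i+1}$ (if $i<n$) and $\tau\Delta_{2i-1}$ (if $i>0$). They contribute at most $p-1$, $u_{i+1}$ and $p-1-u_i$. These three numbers are nonnegative, so their sum is an upper bound also for $i=0$ and $i=n$. In the same way, $\dr_i\sigma_u\le(p-1)+(p-1-u_{i+1})+u_i$.
\end{proof}

\section{Extracting $p$-th Roots}\label{sec:roots}

This section contains the main idea. Given two functions with the same leading monomial $m$, we form a product of $p$ of them, multiply it by a suitable $\sigma_u$, and apply the Cartier operator. The result is a third function with leading monomial $m$, whose degrees have moved one step from those of the first toward those of the second.

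\subsection{The Cartier operator}
Let $p>H$ be prime. Define a linear map $T:\F_p[N]\to\F_p[N]$ by
\[
T(\mathbf y^{p-1}m^p)=m
\]
for every monomial $m$, and by $T=0$ on all other monomials. If $dy$ is the wedge product of the differentials of the coordinates, then $F\,dy\mapsto T(F)\,dy$ is the Cartier operator on top forms, which is independent of the choice of coordinates \cite[\S1.3]{BK}. A polynomial change of coordinates over $\F_p$ multiplies $dy$ by an element of $\F_p^\times$. Therefore $T$ is given by the same formula in every system of polynomial coordinates on $N$ over $\F_p$.

The first part of the next proposition is familiar from the theory of Frobenius splitting; see \cite{LMP,Kn}.

\begin{proposition}\label{prop:cartier}
Let $F\in\F_p[N]$ be homogeneous for the weight grading, with $\lm(F)=\mathbf y^{p-1}m^p$.
\begin{enumerate}
\item $T(F)$ is nonzero and homogeneous, and $\lm(T(F))=m$.
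\item If $\ell\in\Z$ and $\dl_iF\le p\ell+2(p-1)$, then $\dl_iT(F)\le\ell$. The same holds for $\dr_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The coefficient of a monomial $m'$ in $T(F)$ is the coefficient of $\mathbf y^{p-1}m'^p$ in $F$. The map $m'\mapsto\mathbf y^{p-1}m'^p$ is strictly increasing, and the weight of the image determines the weight of $m'$.

(2) The coordinate $y_{2i,1}=g_{i,i+1}$ is an additive character of $N$. Let $N'$ be its kernel. The map $(z,g')\mapsto\exp(ze_i)g'$ is an isomorphism of varieties $\mathbb A^1\times N'\to N$. So $z$, together with the coordinates of $N'$, is a system of polynomial coordinates on $N$. In this system $\dl_i$ is the degree in $z$. Computing $T$ in it gives
\[
p\,\dl_iT(F)+(p-1)\le\dl_iF\le p\ell+2(p-1).
\]
Thus $\dl_iT(F)<\ell+1$. For the right degree use $g'\exp(ze_i)$.
\end{proof}

\subsection{Steps in $X_m$}
Put $\widehat X_m=\partial^{-1}(X_m)\subset\Z^{n+2}$. For $P,P'\in\Z^{n+2}$, let $\chi(P'>P)$ be the vector with entry $1$ where $P'_j>P_j$, and entry $0$ elsewhere.

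\begin{theorem}\label{thm:step}
If $P$ and $P'$ lie in $\widehat X_m$, then so does $Q=P+\chi(P'>P)$.
\end{theorem}

\begin{proof}
For each $\lambda$, the space $E^K_\beta(\lambda,\kappa-\lambda)$ is defined by finitely many linear equations with coefficients in $R$, which do not depend on $K$. The monomial $m$ is a leading monomial of this space exactly when the solutions supported on monomials $\le m$ form a larger space than those supported on monomials $<m$. This is a condition on the ranks of two matrices over $R$. For $\lambda$ outside the box $0\le\lambda_i\le\kappa_i$, the space is zero over every $K$. So only finitely many matrices are involved, and for all large $p$ the set $X_m$ is unchanged if it is defined over $\F_p$.

Put $D=P'-P$. Choose such a prime $p$, larger than $H$ and than every $|D_j|$. Define
\[
u=p\,\chi(P'>P)-D .
\]
Then $0\le u_j\le p-1$ for all $j$, and
\begin{equation}\label{eq:average}
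(p-1)P+P'+u=pQ .
\end{equation}
Choose $f\in E^{\F_p}_\beta(\partial P,\kappa-\partial P)$ and $f'\in E^{\F_p}_\beta(\partial P',\kappa-\partial P')$, both with leading monomial $m$, and set
\[
F=\sigma_u\,f^{p-1}f' .
\]
Every factor is homogeneous, and $\lm(F)=\mathbf y^{p-1}m^p$. Proposition~\ref{prop:sigma} and \eqref{eq:average} give
\begin{align*}
\dl_iF&\le p\,(\partial Q)_i+2(p-1),\\
\dr_iF&\le p\,(\kappa_i-(\partial Q)_i)+2(p-1).
\end{align*}
By Proposition~\ref{prop:cartier}, $T(F)$ lies in $E^{\F_p}_\beta(\partial Q,\kappa-\partial Q)$ and has leading monomial $m$. Hence $\partial Q\in X_m$.
\end{proof}

\section{Proof of the Polytope Count \\ (part 1 of Theorem 1)}\label{sec:proof1}

We now use a standard argument on L-convex sets (see \cite[Chapter~5]{M}), which we give in full.

\begin{proposition}\label{prop:alcoved}
For $m\in M(\kappa,\nu)$, we have $X_m=\Pi_m\cap\Z^{n+1}$.
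\end{proposition}

\begin{proof}
The set $\widehat X_m$ is stable under adding integer multiples of $\mathbf 1=(1,\dots,1)$. Let $P,P'\in\widehat X_m$. Repeating the step of Theorem~\ref{thm:step} with $P'$ fixed leads from $P$ to the coordinatewise maximum of $P$ and $P'$. Also
\[
P-\chi(P>P')=P+\chi(P'+\mathbf 1>P)-\mathbf 1
\]
lies in $\widehat X_m$, and repeating this step leads to the coordinatewise minimum. So $\widehat X_m$ is closed under maxima and minima.

Let $Q\in\Z^{n+2}$ have $\partial Q\in\Pi_m$. Recall that $\Pi_m$ is the smallest alcoved polytope containing $X_m$, and note that $(\partial Q)[a,b]=Q_{b+1}-Q_a$. Hence for every pair of indices $j,k$ there is some $P^{jk}\in\widehat X_m$ with $P^{jk}_j-P^{jk}_k\ge Q_j-Q_k$. After adding a multiple of $\mathbf 1$, we have $P^{jk}_k=Q_k$ and $P^{jk}_j\ge Q_j$. The vector $P^j=\min_kP^{jk}$ then satisfies $P^j\le Q$ and $P^j_j=Q_j$. Therefore $Q=\max_jP^j$, and this lies in $\widehat X_m$.
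\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:main}]
By \eqref{eq:count}, the multiplicity $c^\nu_{\lambda,\mu}$ is the number of $m$ with $\lambda\in X_m$. By Proposition~\ref{prop:alcoved}, these are the $m\in M(\kappa,\nu)$ with $\lambda\in\Pi_m$.
\end{proof}

\section{Proof of Schur Positivity \\ (part 2 of Theorem 1)}\label{sec:proof2}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
We have $2\lambda-\kappa=\lambda-\mu$ and $2\lambda'-\kappa=\lambda'-\mu'$. So under \eqref{eq:intervals}, any polytope \eqref{eq:polytope} which contains $\lambda$ also contains $\lambda'$. Part~1 gives $c^\nu_{\lambda,\mu}\le c^\nu_{\lambda',\mu'}$ for every $\nu$, and complete reducibility gives the embedding.

Since the two pairs have the same sum, \eqref{eq:cfs} is equivalent to
\[
|(\lambda'-\mu')(\alpha^\vee)|\le|(\lambda-\mu)(\alpha^\vee)| .
\]
If $[a,b]\ne[0,n]$, then $\alpha_a^\vee+\dots+\alpha_b^\vee$ is a real coroot, because it is the sum of the simple coroots of a connected diagram of finite type. The full sum $\alpha_0^\vee+\dots+\alpha_n^\vee$ is the canonical central element $\mathbf c$. The elements $\alpha_n^\vee+2r\mathbf c$, for integers $r\ge0$, are real coroots. Dividing their inequalities by $2r$ and letting $r\to\infty$ gives the inequality for $\mathbf c$. Thus \eqref{eq:cfs} implies \eqref{eq:intervals}.
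\end{proof}

\subsection*{Remark}
It follows that among all products with a given number of factors and a given sum of highest weights, one contains all the others. For a weight $\lambda$, let $\widehat\lambda\in\Z^{n+2}$ be the vector of partial sums $\widehat\lambda_j=\sum_{i<j}\lambda_i$.

\begin{theorem}
Let $\kappa$ be dominant and $k\ge1$. Let $\eta^0,\dots,\eta^{k-1}$ be weights with sum $\kappa$ and with $\widehat{\eta^r}_j=\lfloor(\widehat\kappa_j+r)/k\rfloor$. If $\lambda^0,\dots,\lambda^{k-1}$ are dominant weights with sum $\kappa$, then $\bigotimes_rV(\lambda^r)$ embeds in $\bigotimes_rV(\eta^r)$.
\end{theorem}

\begin{proof}
Replace two of the weights $\lambda,\mu$ by weights $\lambda',\mu'$ with the same sum, whose vectors of partial sums are $(\widehat\lambda+\widehat\mu)/2$ rounded down and rounded up. The new weights are dominant. Each $(\lambda'-\mu')[a,b]$ lies in $\{0,\pm1\}$ and has the parity of $(\lambda-\mu)[a,b]$. So \eqref{eq:intervals} holds, and the old product embeds in the new one.

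Among the tuples obtainable by such moves, take one minimizing the sum of the squares of all partial sums. For each $j$, its $k$ partial sums with index $j$ differ by at most $1$. On such a tuple, a move replaces two vectors by their minimum and maximum. A sorting network of these moves sorts all coordinates at once, and produces the labels of $\eta^0,\dots,\eta^{k-1}$. The tensor product depends only on the labels of the factors and on $\kappa$.
\end{proof}

\section{Other Affine Types}

We end with what the theorem gives for the other two infinite families whose diagrams are paths. Let $I$ be $\{n\}$, or let $I$ be $\{0,n\}$ with $n\ge2$. For $i\in I$, replace $\alpha_i$ by $\alpha_i/2$ and $\alpha_i^\vee$ by $2\alpha_i^\vee$. This defines an affine algebra $\g'$ of type $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$ respectively, with the same Cartan subalgebra and Weyl group as $\g$. Write $V'(\lambda)$ for its irreducible highest weight modules.

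\begin{proposition}
Let $\lambda,\mu,\lambda',\mu'$ be dominant weights of $\g'$ whose labels at the nodes of $I$ are all odd. Suppose that $\lambda+\mu=\lambda'+\mu'$ and that \eqref{eq:cfs} holds for every positive real coroot of $\g'$. Then $V'(\lambda)\otimes V'(\mu)$ embeds in $V'(\lambda')\otimes V'(\mu')$.
\end{proposition}

\begin{proof}
Let $\rho'$ be a Weyl vector of $\g'$ and put $\epsilon=\rho-\rho'$. As a weight of $\g'$, it has label $1$ on $I$ and $0$ elsewhere. The dominant weights of $\g'$ with odd labels on $I$ are the weights $\eta+\epsilon$ with $\eta$ dominant for $\g$. Since $\eta+\epsilon+\rho'=\eta+\rho$, the Weyl--Kac formula gives
\[
\ch V'(\eta+\epsilon)=\ch V'(\epsilon)\cdot\ch V(\eta).
\]
Consequently
\[
\ch\bigl(V'(\lambda)\otimes V'(\mu)\bigr)=\sum_\nu c^\nu_{\lambda-\epsilon,\mu-\epsilon}\,\ch\bigl(V'(\epsilon)\otimes V'(\nu+\epsilon)\bigr),
\]
and similarly for $\lambda',\mu'$. The real coroots of the two algebras agree up to positive scalars, and subtracting $\epsilon$ from all four weights preserves \eqref{eq:cfs}. By Theorem~\ref{thm:main}, each coefficient on the right is at most the corresponding one for $\lambda',\mu'$.
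\end{proof}

We have not proved the conjecture for the remaining weights of these two families, for the types $B_n^{(1)}$, $D_n^{(1)}$ and $A_{2n-1}^{(2)}$ whose diagrams branch, or for the exceptional types. Propositions~\ref{prop:mult} and~\ref{prop:cartier} carry over to any symmetrizable Kac--Moody algebra. The missing ingredient is an analogue of Proposition~\ref{prop:sigma}.

\begin{thebibliography}{LMP}

\bibitem[BG]{BG}
R. Biswal and S. Gaussent.
Existence of a new family of irreducible components in the tensor product and its applications.
\textit{Preprint}, 2025.

\bibitem[BJ]{BJ}
R. Biswal and S. Jeralds.
Components of $V(m\rho)\otimes V(n\rho)$.
arXiv:2605.29802.

\bibitem[BK]{BK}
M. Brion and S. Kumar.
\textit{Frobenius Splitting Methods in Geometry and Representation Theory.}
Birkh\"auser, Boston, 2005.

\bibitem[CFS]{CFS}
V. Chari, G. Fourier, and D. Sagaki.
Posets, tensor products and Schur positivity.
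\textit{Algebra Number Theory} \textbf{8} (2014), pp.~933--961.

\bibitem[DP]{DP}
G. Dobrovolska and P. Pylyavskyy.
On products of $\mathfrak{sl}_n$ characters and support containment.
\textit{J. Algebra} \textbf{316} (2007), pp.~706--714.

\bibitem[F]{F}
J. Fei.
Tensor product multiplicity for affine Lie algebras via Laurent phenomenon algebras.
arXiv:2612.40444.

\bibitem[GKO]{GKO}
P. Goddard, A. Kent, and D. Olive.
Unitary representations of the Virasoro and super-Virasoro algebras.
\textit{Comm. Math. Phys.} \textbf{103} (1986), pp.~105--119.

\bibitem[Ka]{Ka}
V. Kac.
\textit{Infinite Dimensional Lie Algebras}, third edition.
Cambridge University Press, 1990.

\bibitem[Kn]{Kn}
A. Knutson.
Frobenius splitting, point-counting, and degeneration.
arXiv:0911.4941.

\bibitem[LMP]{LMP}
V. Lakshmibai, V. Mehta, and A. Parameswaran.
Frobenius splittings and blow-ups.
\textit{J. Algebra} \textbf{208} (1998), pp.~101--128.

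\bibitem[LP]{LP}
T. Lam and A. Postnikov.
Alcoved polytopes I.
\textit{Discrete Comput. Geom.} \textbf{38} (2007), pp.~453--478.

\bibitem[M]{M}
K. Murota.
\textit{Discrete Convex Analysis.}
SIAM, Philadelphia, 2003.

\bibitem[S]{S}
D. Speyer.
L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy.
\textit{Preprint}, 2026.

\bibitem[T]{T}
J. F. Thomsen.
A proof of Wahl's conjecture in the symplectic case.
\textit{Transform. Groups} \textbf{18} (2013), pp.~263--286.

\end{thebibliography}
\end{document}
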